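\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\Pn}{\mathscr P_n}
\newcommand{\Rn}{\mathscr R_n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\begin{center}
\bf ON SHEIL-SMALL'S PROBLEM AND THE SHAPE OF LEMNISCATE COMPONENTS
OF POLYNOMIALS AND RATIONAL FUNCTIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textit{Let $f$, $f(0)=0$, be a branch of the inverse of a polynomial of degree
$n$, holomorphic in the unit disk. We prove that Sheil-Small's inequality
$\re (wf'(w)/f(w))\ge 1/n$ holds for $|w|\le\tanh(\pi/4)$, and that no larger
disk serves all degrees. The same is true for rational functions of large
degree. In both cases we find the second term in the asymptotics of the best
radius. Two general results underlie the proof. First, $f$ has a
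$(2n-1)$-quasiconformal extension, and this is sharp for every $n$. Second, for
a class of extremal problems for univalent functions that includes all linear
ones, we find the exact asymptotic loss caused by restriction to inverse
branches of degree $n$. Bibliography: 13 titles.}

\begin{center}{\bf\Large Introduction}\end{center}

Suppose that a rational function $R$ of degree $n$ has a simple zero at the
origin, and let $f$ be the branch of $R^{-1}$ with $f(0)=0$. Sheil-Small's
problem [1, 10.3.2], in the form recorded by Dubinin [2], is to find a
neighborhood of the origin in which
$$
\re\frac{wf'(w)}{f(w)}\ge\frac1n .\eqno(1)
$$
This inequality expresses the starlikeness of the level curves of $R$ in a
quantitative form. It is invariant under dilations of both variables, so the
neighborhood must be compared with a disk in which $f$ is holomorphic. We take
this disk to be $U=\{w:|w|<1\}$. For polynomials, Dubinin [2] proved the weaker
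inequality $|wf'(w)/f(w)|\ge1/n$ throughout $U$. Here we treat inequality (1)
itself.

As usual, $S$ is the class of functions $f(w)=w+a_2w^2+\dots$ holomorphic and
univalent in $U$. Let $\Rn$ consist of those $f\in S$ for which
$R(f(w))\equiv w$ with a rational function $R$ of degree at most $n$. Let $\Pn$
be the subclass in which $R$ is a polynomial. Denote by $\rho(\Pn)$ and
$\rho(\Rn)$ the largest $\rho\le1$ such that (1) holds in $|w|<\rho$ for all
functions of the class. Put
$$
r_0=\tanh\frac\pi4=0.6557\ldots,\qquad \alpha=\sqrt{\tanh\frac\pi2},\qquad
c_0=\frac{(\artanh\alpha+\arctan\alpha)^2}{2\cosh^2(\pi/4)}=2.048\ldots
$$

\textbf{Theorem 1.} \textit{For every $n\ge2$ and every $f\in\Pn$, inequality
$(1)$ holds in the disk $|w|\le r_0$. Moreover, as $n\to\infty$,}
$$
\rho(\Pn)=r_0+\frac{c_0+o(1)}{\log n},\qquad
\rho(\Rn)=r_0+\Bigl(\frac{c_0}{\pi^2}+o(1)\Bigr)\frac{\log n}{n}.\eqno(2)
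$$

Thus $r_0$ is the exact radius for polynomials of unrestricted degree. It
cannot be increased even if \emph{all} critical values are required to lie
outside $U$ (see the remark at the end of \S2). By (2), inequality (1) also
holds in $|w|\le r_0$ for all $f\in\Rn$ once $n$ is large. We do not determine
from which $n$ on this is so, but some restriction is necessary. Indeed, let
$j(z)=z+1/z$. The function
$$
R(z)=\frac{j(z+3i)-j(3i)}{j(z+3i)+j(3i)}
$$
has degree 2 and maps $\{z:\im(z+3i)>0,\ |z+3i|>1\}$ conformally onto $U$. At
$z=-5i/3$ we have $|w|=25/39<r_0$ and $wf'(w)/f(w)=39/80<1/2$.

The first assertion of Theorem 1 comes from a geometric property of lemniscate
components. As in [2], multiple zeros of the polynomial are allowed.
\smallskip

\textbf{Theorem 2.} (a) \textit{Let $P$ be a polynomial of degree $n$, and let
$E$ be a component of the set $\{|P|<1\}$ in which every critical point of $P$
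is a zero of $P$. Let $m$ be the order of the unique zero of $P$ in $E$. Then a
conformal map of $U$ onto $E$ extends to a $K$-quasiconformal homeomorphism of
the sphere fixing $\infty$, where $K=2(n-m)+1$.}

(b) \textit{Every $f\in\Rn$ extends to a $K$-quasiconformal homeomorphism of
the sphere, where $K=2n-1$.}

\textit{These values of $K$ are the least possible for all $n$ and $m$.}
\smallskip

\textbf{Corollary.} \textit{If $f\in\Pn$, then}
$$
\Bigl|\log\frac{wf'(w)}{f(w)}\Bigr|\le
\Bigl(1-\frac1n\Bigr)\log\frac{1+|w|}{1-|w|},\qquad w\in U.\eqno(3)
$$

Without the factor $1-1/n$, this is Grunsky's inequality for the class $S$.
The resulting bound for $|\arg(wf'/f)|$ is attained in $S$, so that $r_0$ is
the radius of starlikeness of $S$ (see [3, Ch.~3]).

Formulas (2) are a special case of a general result. Let $\Lambda$ be a
holomorphic function of finitely many continuous linear functionals on the
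space of functions holomorphic in $U$, defined in a neighborhood of $S$. Let
$\Lambda'_f$ be its derivative at $f$, and set
$$
M=\max_S\re\Lambda,\qquad
Q_f(z)=\Lambda'_f\Bigl(\frac{f^2}{z^2(z-f)}\Bigr).
$$
For some $r_1<1$ independent of $f\in S$, the function $Q_f$ is holomorphic
outside $f(\{|w|\le r_1\})$, and it is $O(z^{-3})$ at infinity. We call
$f\in S$ a \emph{slit map} if
$\Gamma_f=\overline{\mathbb C}\setminus f(U)$ has the form $\gamma([-1,1])$,
where $\gamma$ is meromorphic and univalent near $[-1,1]$ and
$\gamma(1)=\infty$. For such $f$, put
$$
L(f)=\int_{\Gamma_f}|Q_f(z)|^{1/2}|dz| .
$$

\textbf{Theorem 3.} \textit{Suppose that every function maximizing
$\re\Lambda$ on $S$ is a slit map, and let $L$ be the infimum of $L(f)$ over
these functions. Then, as $n\to\infty$,}
$$
\sup_{\Pn}\re\Lambda=M-\frac{L^2+o(1)}{2\log n},\qquad
\sup_{\Rn}\re\Lambda=M-\frac{L^2+o(1)}{2\pi^2}\,\frac{\log n}{n}.
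$$

The hypothesis holds for every linear $\Lambda$ that is not constant on $S$.
Indeed, by the theorem of Pfluger and of Brickman and Wilken [3, Ch.~10],
$\Gamma_f$ is then a single trajectory arc of $-Q_f\,dz^2$ with no zeros of
$Q_f$ at its interior points. Near either end, such an arc is a segment in a
suitable local parameter. In particular, Theorem 3 gives the form that
de Branges' theorem [4] takes in degree $n$. For instance, $\Lambda=a_2$ gives
$Q_f=z^{-3}$ and $L=4$, whence
$\sup_{\Rn}|a_2|=2-(8/\pi^2+o(1))(\log n)/n$.

Inverse branches of polynomials have been studied mainly in connection with
Smale's mean value problem. Beardon, Minda and Ng [5] and Crane [6] improved
Smale's use of the Koebe theorem by terms depending on the degree. Jatar and Ng
[7] proved capacity and Markov-type inequalities for the components $f(U)$. In
[8] they showed that L\"owner's bounds for inverse coefficients in $S$ remain
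sharp for polynomials when the degree is unrestricted.

The theorems are proved in \S2, after four lemmas in \S1. The approximation of
an extremal quasiconformal map by maps of polygons is a device of Reich and
Strebel (see [9]), and the corollary uses Lehto's majorant principle [10]. The
proof of Theorem 3 combines Schiffer's variational method with the
length--area method.

\begin{center}{\bf\Large \S1. Auxiliary constructions and lemmas}\end{center}

We begin with the setting of Theorem 2. In case (a), $P$ is a finite unbranched
covering of $U\setminus\{0\}$ by $E\setminus P^{-1}(0)$. Hence there is a
conformal map $f:U\to E$ with $P(f(w))=w^m$. In case (b), put $E=f(U)$. In both
cases the cluster set of $f$ at a boundary point is finite and connected, so
$f$ is continuous on $\overline U$. It is also injective there. In case (b)
this follows from $R(f(w))=w$. In case (a), two radii whose ends have the same
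image would be mapped onto a Jordan curve on which $|P|\le1$ and which encloses
points with $|P|=1$. This contradicts the maximum principle. Thus $E$ is a
Jordan domain. Write
$$
G=\overline{\mathbb C}\setminus\overline E,\qquad
U^*=\overline{\mathbb C}\setminus\overline U,
$$
and let $K$ be as in Theorem 2.
\smallskip

{\bf Lemma 1.} {\it Let $\nu$ be a finite absolutely continuous measure on
$U^*$. There is a continuous finite-to-one map
$\chi:\overline G\to\overline{U^*}$, equal to $f^{-1}$ on $\partial E$ and
locally conformal or anticonformal off finitely many analytic arcs, whose
multiplicity function $N_\chi$ satisfies
$$
\int N_\chi\,d\nu\le K\,\nu(U^*).\eqno(4)
$$
In case {\rm(a)}, it has the following additional property. Suppose that a path
$\beta$ in $\overline G\setminus\{\infty\}$ avoids the zeros of $P$ and is
homotopic there, with fixed ends, to a path $\beta_0$ in $\partial E$. Then
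$\chi\circ\beta$ is homotopic to $f^{-1}\circ\beta_0$ in
$\overline{U^*}\setminus\{\infty\}$.}
\smallskip

\textit{Proof.} In case (b), set $\chi=R$ where $|R|\ge1$, and
$\chi=1/\overline R$ elsewhere. In $G$, the function $R$ takes each value from
$U^*$ at most $n$ times and each value from $U$ at most $n-1$ times. This
gives (4).

In case (a), choose angles $\theta_1<\dots<\theta_l<\theta_{l+1}=\theta_1+2\pi$,
with gaps less than $2\pi/m$, whose set is invariant modulo $2\pi$ under the
shift by $2\pi/m$. We include all $\theta$ for which the ray
$\{te^{im\theta}:t\ge1\}$ contains a critical value of $P$. Then $f$ continues
to the sector $\{|w|>1,\ \theta_j<\arg w<\theta_{j+1}\}$ as a branch $f_j$ of
$P^{-1}(w^m)$, continuous and injective on the closed sector. The images of the
sectors are disjoint curvilinear triangles in $G$. They have the common vertex
$\infty$, and their bases cover $\partial E$. On the $j$th closed triangle, put
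$\chi=f_j^{-1}$.

The adjacent sides $f_{j-1}(te^{i\theta_j})$ and $f_j(te^{i\theta_j})$,
$t\ge1$, start at the same point. Once they have separated, they cannot meet
again in $\mathbb C$, since $P$ cannot map the boundary of a bounded domain
into a line. So either they coincide, or they enclose a Jordan domain $V_j$ with
$\infty$ on its boundary. These gaps make up the rest of $G$. The boundary of
$V_j$ is mapped into the ray $\{te^{im\theta_j}:t\ge1\}$. Hence every value off
this ray is taken in $V_j$ the same number $k_j$ of times. Counting zeros gives
$\sum k_j=n-m$.

Two sectors of $U^*$ of opening $\pi/m$ adjoin the ray $\arg w=\theta_j$. They
are disjoint, so one of them, $\Sigma_j$, has $\nu(\Sigma_j)\le\nu(U^*)/2$. The
unit circle and the line $e^{im\theta_j}\mathbb R$ cut the sphere into four
parts, one of which is the image of $\Sigma_j$ under $w^m$. Fold the sphere
onto this part by reflections in the circle and the line. On $V_j$, let $\chi$
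be $P$, followed by this folding, followed by the branch of the $m$th root with
values in $\overline\Sigma_j$. The two definitions agree on $\partial V_j$, and
$V_j$ covers $\Sigma_j$ exactly $4k_j$ times, counting multiplicity. Therefore
$$
\int N_\chi\,d\nu=\nu(U^*)+\sum_j4k_j\,\nu(\Sigma_j)\le(1+2(n-m))\,\nu(U^*).
$$

The only finite points at which $\chi=\infty$ are the zeros of $P$ in $G$. A
small circle about such a zero is mapped into the contractible set
$\overline\Sigma_j\setminus\{\infty\}$. Thus we can change $\chi$ in small
disks disjoint from $\beta$ so as to obtain a continuous map
$\overline G\setminus\{\infty\}\to\overline{U^*}\setminus\{\infty\}$. Applying
this map to the given homotopy proves the lemma.
\smallskip

The remaining lemmas serve Theorem 3. Below, $dA$ is the area element.
\smallskip

{\bf Lemma 2.} {\it For every $f\in S$,}
$$
M-\re\Lambda(f)\ge\frac1{2\pi}\int_{\mathbb C\setminus f(U)}|Q_f|\,dA .
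$$

\textit{Proof.} Let $\mu$ be measurable, with $|\mu|\le1$ and with compact
support in $\mathbb C\setminus f(U)$. For $|t|<1$, let $F_t$ be the
quasiconformal map of $\mathbb C$ with complex dilatation $t\mu$, normalized by
$F_t(0)=0$ and $F_t'(0)=1$. It depends holomorphically on $t$, and (see [10])
$$
F_t(z)=z-\frac t\pi\int\frac{z^2\mu(\zeta)}{\zeta^2(\zeta-z)}\,dA(\zeta)+O(t^2).
$$
Since $F_t\circ f\in S$, the holomorphic function
$k(t)=M-\Lambda(F_t\circ f)$ has nonnegative real part. Hence
$|k'(0)|\le2\re k(0)$. But $k'(0)=\pi^{-1}\int\mu Q_f\,dA$. Taking the supremum
over $\mu$ proves the lemma.
\smallskip

Now fix a slit map $f$ with $\Gamma=\Gamma_f=\gamma([-1,1])$, and put
$\Omega=f(U)$, $g=f^{-1}$. At each interior point of $\Gamma$, the two boundary
values of $g$ are different.

Suppose that $f_n\in\Rn$ and that $f_n\to f$ locally uniformly as $n\to\infty$
along some sequence. Let $R_n$ be the corresponding rational functions, and let
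$\Omega_n=f_n(U)$. Every compact subset of $\Omega$ lies in $\Omega_n$ for
large $n$, and $R_n\to g$ uniformly on it.

Near $\Gamma$ we use the coordinate $x+iy=\gamma^{-1}(z)$, and we identify sets
with their images in this coordinate. For small $\eta>0$, let $I_x$ be the
segment $\{x+iy:|y|\le\eta\}$, and let $\ell_n(x)$ be the length of
$I_x\setminus\Omega_n$. Replacing $\eta$ by a smaller number does not change
$\ell_n$ for large $n$.
\smallskip

{\bf Lemma 3.} {\it Let $J\subset(-1,1)$ be a finite union of closed intervals,
and let $q$ be positive and continuous on $J$. Put
$A_n=\int_Jq^2\ell_n\,dx$. Then
$$
A_n\ge\Bigl(\frac1\pi-o(1)\Bigr)\frac{\log n}n\Bigl(\int_Jq\,dx\Bigr)^2.\eqno(5)
$$
If the $R_n$ are polynomials, then}
$$
A_n\ge\frac{\pi-o(1)}{\log n}\Bigl(\int_Jq\,dx\Bigr)^2.\eqno(6)
$$

\textit{Proof.} Put $b_n=\int_J\ell_n\,dx$. In proving (5), we may assume that
$b_n\le(\log n)^2/n$, because for the other indices the estimate is immediate.
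Let $B=\bigcup_{x\in J}I_x$, $\widetilde R_n=R_n\circ\gamma$, and
$V=|R_n'\circ\gamma|$. On $B$, the functions $V$ and $|\widetilde R_n'|$ are
comparable, uniformly in $n$. There is a constant $c>0$, independent of small
$\eta$, such that for large $n$
$$
|\widetilde R_n(x+i\eta)-\widetilde R_n(x-i\eta)|\ge2c,\qquad x\in J.\eqno(7)
$$

Fix a small $\varepsilon>0$. We arrange that each of the following conditions
fails only on a set of $x\in J$ of measure at most $\varepsilon$.

(i) \emph{The integral of $|\widetilde R_n'|$ over $I_x\cap\Omega_n$ is at most
$c$.} Since $R_n$ maps $\Omega_n$ univalently onto $U$, the integral of
$|\widetilde R_n'|$ over $B\cap\Omega_n$ is at most $(4\pi\eta)^{1/2}$. So it
suffices to fix $\eta$ small enough.

(ii) \emph{$V\le T$ on $I_x\cap\partial\Omega_n$.} The part of
$\partial\Omega_n$ on which $|R_n'|>T$ has length at most $2\pi/T$ in the
$z$-plane. So it suffices to fix $T$ large enough, independently of $n$.

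(iii) \emph{$\ell_n(x)\le b_n/\varepsilon$.} This follows from Chebyshev's
inequality.

Let $J_n$ be the set of $x\in J$ for which (i)--(iii) hold and $I_x$ contains
no pole of $R_n$. For $x\in J_n$, by (7) and (i), the integral of
$|\widetilde R_n'|$ over $I_x\setminus\Omega_n$ is at least $c$. By (iii),
there is a point of $I_x\setminus\Omega_n$ at which $V\ge T_n:=c_1/b_n$, where
$c_1>0$ does not depend on $n$ or $x$. Note that
$$
\lambda_n:=\log(T_n/T)\ge(1-o(1))\log n .
$$
The ends of $I_x$ lie in $\Omega_n$. Hence the component of
$I_x\setminus\Omega_n$ containing this point has both ends on
$\partial\Omega_n$, where $V\le T$. Thus the function
$$
v=\log\min\{T_n,\max\{T,V\}\}
$$
has variation at least $2\lambda_n$ on $I_x\setminus\Omega_n$. On the other
hand, $R_n'$ has degree at most $2n$, so that
$\int_B|\nabla v|^2dA\le2n\cdot2\pi\lambda_n$. By the Cauchy--Schwarz
inequality,
$$
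2\lambda_n\int_{J_n}q\,dx\le\int_{B\setminus\Omega_n}q(x)|\nabla v|\,dA
\le(4\pi n\lambda_nA_n)^{1/2}.
$$
Since $J\setminus J_n$ has measure at most $3\varepsilon$, we obtain (5).

Now let the $R_n$ be polynomials. Choose $-1<x_1<x_2<1$ with
$J\subset(x_1,x_2)$, and consider the rectangles
$$
D_j=\{-1-\eta<x<x_j,\ |y|<\eta\},\qquad j=1,2 .
$$
They are bounded domains in the $z$-plane. For large $n$, all sides of $D_j$
except $I_{x_j}$ lie in $\Omega_n$. If $|R_n|\le e$ on $I_{x_1}$ for infinitely
many $n$, then the maximum principle and Montel's theorem continue $g$
holomorphically to $D_1$, which is impossible. So for large $n$ there is a
point $z_n\in I_{x_1}$ with $\log|R_n(z_n)|>1$.

Let $W_n$ be the component of $D_2\setminus\overline\Omega_n$ containing $z_n$.
It is a Jordan domain, and $|R_n|=1$ on $\partial W_n\setminus I_{x_2}$. By the
Koebe theorem, $|R_n|\le1$ for $|z|\le1/4$, whence $\log|R_n|\le Cn$ on
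$\overline D_2$. We now use the two-constants theorem and the Ahlfors--Beurling
estimate of harmonic measure [11, Theorem IV.6.1]:
$$
1\le Cn\,\omega(z_n,I_{x_2}\cap\partial W_n,W_n)
\le\frac{8Cn}\pi\exp\Bigl(-\pi\int_{x_1}^{x_2}\frac{dx}{\ell_n(x)}\Bigr).
$$
Since $(\int_Jq\,dx)^2\le A_n\int_Jdx/\ell_n$, inequality (6) follows. The
lemma is proved.
\smallskip

For the estimates in the opposite direction we write
$z=\gamma(\cosh\zeta)$, where $\zeta=\xi+i\tau$. For small $h>0$, let $Z_h$ be
the complement in $\overline{\mathbb C}$ of the image of the strip $|\xi|<h$.
This is a closed Jordan domain, and it is a compact subset of $\Omega$.
\smallskip

{\bf Lemma 4.} {\it Let the functions $g_n$ be holomorphic and uniformly
bounded in $\Omega$. Suppose that $G_n(\zeta)=g_n(\gamma(\cosh\zeta))$ continue
from $\xi>0$ to uniformly bounded holomorphic functions in a fixed strip
$|\xi|<\xi_0$. Fix $0<\varepsilon<1$. In each of the following two cases there
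are functions $R_n$ of degree at most $n$ with $R_n-g_n=O(1/n)$ uniformly on
$Z_h$:}

(a) {\it $h=(\log n)/(2n)$, and the $R_n$ are rational functions;}

(b) {\it $h=\pi^2/(2(1-\varepsilon)\log n)$, and the $R_n$ are polynomials.}
\smallskip

\textit{Proof.} (a) The function
$$
N_n=\frac{G_n(\zeta)e^{n\zeta}+G_n(-\zeta)e^{-n\zeta}}{e^{n\zeta}+e^{-n\zeta}}
$$
is even and $2\pi i$-periodic. Therefore it is a meromorphic function of $z$ in
a fixed neighborhood of $\Gamma$. It has at most $n$ poles there, all simple,
which correspond to the zeros of the Chebyshev polynomial. For
$h\le\xi<\xi_0$, we have $N_n-g_n=O(e^{-2n\xi})=O(1/n)$.

In a fixed annular neighborhood of the curve $\partial Z_{\xi_0/2}$, the
difference $N_n-g_n$ is holomorphic and exponentially small. Cauchy's formula
splits it as $u_1-u_2$, where $u_1$ is holomorphic on and inside the curve,
$u_2$ is holomorphic on and outside it (including at $\infty$), and both are
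exponentially small. Put $R_n=g_n+u_1$ inside the curve and $R_n=N_n+u_2$
outside it. This function is meromorphic on the sphere, has at most $n$ poles,
and gives the required approximation.

(b) Let $\mathscr G$ be the Green function of
$\overline{\mathbb C}\setminus Z_h$ with pole at $\infty=\gamma(\cosh0)$. By
Lindel\"of's principle, $\mathscr G(\gamma(\cosh\zeta))$ is not less than the
Green function of the strip $|\xi|<h$ with pole at $0$. Hence, for
$0<\tau\le\pi$,
$$
\mathscr G(\gamma(\cos\tau))\ge\log\coth\frac{\pi\tau}{4h}
\ge2e^{-\pi^2/(2h)}=2n^{\varepsilon-1}.
$$
So $g_n$ is holomorphic and bounded on and inside the level curve
$\mathscr G=n^{\varepsilon-1}$. Its $k$th Faber coefficient with respect to
$Z_h$ is therefore $O(\exp(-kn^{\varepsilon-1}))$.

The Faber polynomials $\Phi_k$ are defined by
$$
\frac{t\Psi'(t)}{\Psi(t)-z}=\sum_{k\ge0}\Phi_k(z)t^{-k},
$$
where $\Psi$ maps $U^*$ conformally onto the exterior of $Z_h$ and fixes
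$\infty$. For $z\in Z_h$, the function $1/(\Psi(1/w)-z)$ is univalent in $U$.
By the distortion theorem, the left-hand side is then at most
$(|t|+1)/(|t|-1)$ in modulus. Taking $|t|=1+1/k$ gives $|\Phi_k|\le e(2k+1)$ on
$Z_h$. Consequently, the $n$th partial sum of the Faber series differs from
$g_n$ on $Z_h$ by $O(n^2\exp(-n^\varepsilon))$. The lemma is proved.

\begin{center}{\bf\Large \S2. Proofs of the theorems}\end{center}

\textit{Proof of Theorem 2.} Regard $U^*$ as a polygon whose vertices are the
roots of unity of order $2^j$, $j\ge2$, and regard $G$ as a polygon whose
vertices are their images under $f$. In case (a), also mark the point $\infty$
in both polygons. Let $T:U^*\to G$ be the extremal quasiconformal map matching
the marked points, and let $K_j$ be its dilatation. We claim that $K_j\le K$.

We may assume that $K_j>1$. By Teichm\"uller's theorem (see [12]), there are
holomorphic quadratic differentials $\varphi$ on $U^*$ and $\psi$ on $G$, real
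along the sides and with at most simple poles at the marked points, in whose
natural parameters $T$ has the form $X+iY\mapsto K_jX+iY$. Let $\nu$ be the
area measure of $\varphi$, normalized by $\nu(U^*)=1$. The $\psi$-area of $G$
is then $K_j$. Take the map $\chi$ from Lemma 1.

The differential $\varphi$ has at most one interior pole, which is simple, so
it has no closed or recurrent trajectories in $U^*$. Thus all but finitely many
vertical trajectories $\beta$ are cross-cuts joining two sides. We also discard
the finitely many $\beta$ for which $\chi\circ T\circ\beta$ meets a marked
point. The path $\chi\circ T\circ\beta$ joins the same sides as $\beta$, and
the two paths are homotopic with their ends kept on these sides. In case (a),
by Lemma 1, the homotopy can be chosen to avoid $\infty$.

After reflection in the unit circle, $\beta$ becomes a closed trajectory on the
sphere punctured at the marked points and their reflections. Such a trajectory
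is shortest in its free homotopy class [13, \S17]. Therefore
$$
\operatorname{length}_\varphi(\chi\circ T\circ\beta)\ge
\operatorname{length}_\varphi(\beta)=\operatorname{length}_\psi(T\circ\beta).
$$
Let $\lambda$ be the stretching factor of $\chi$ from the metric of $\psi$ to
that of $\varphi$. Integrate the last inequality over the vertical trajectories
of $\psi$, and then apply the Cauchy--Schwarz inequality and (4):
$$
K_j\le\int_G\lambda\,|\psi|\,dA
\le\Bigl(K_j\int_G\lambda^2|\psi|\,dA\Bigr)^{1/2}
=\Bigl(K_j\int N_\chi\,d\nu\Bigr)^{1/2}\le(K_jK)^{1/2}.
$$
This proves the claim.

The maps $T$ are $K$-quasiconformal and agree at three boundary points. As
$j\to\infty$, a subsequence converges uniformly to a $K$-quasiconformal
homeomorphism $\overline{U^*}\to\overline G$ equal to $f$ on the unit circle.
In case (a) it fixes $\infty$. This is the required extension.

For sharpness, define $P$ by $P'(z)=cz^{m-1}(1-z)^{n-m}$, $P(0)=0$, $P(1)=1$.
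The component $E$ containing the origin has the interior angle $\pi\vartheta$
at $z=1$, where $\vartheta=1/(n-m+1)$. We may assume that $f(1)=1$. Consider
the two arcs of the unit circle on which $\varepsilon\le|w-1|\le1$. As
$\varepsilon\to0$, the modulus of the family of curves joining them in $U^*$ is
asymptotic to $\pi^{-1}\log(1/\varepsilon)$. Since
$|f(w)-1|\asymp|w-1|^\vartheta$, the corresponding modulus in $G$ is asymptotic
to $\vartheta\log(1/\varepsilon)/(\pi(2-\vartheta))$. Hence every extension,
whether or not it fixes $\infty$, has dilatation at least
$(2-\vartheta)/\vartheta=2(n-m)+1$. The case $m=1$ also shows that (b) is
sharp. The theorem is proved.
\medskip

\textit{Proof of the corollary.} We may assume that $n\ge2$. Let $\mu$ be the
complex dilatation of the extension from Theorem 2(a), so that
$|\mu|\le k=1-1/n$. For $|t|<1$, let $f_t$ be the quasiconformal map of
$\mathbb C$ with dilatation $t\mu/k$ whose restriction to $U$ lies in $S$. Then
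$f_0(w)=w$, and $f_k=f$ in $U$. The function
$t\mapsto\log(wf_t'(w)/f_t(w))$ is holomorphic, vanishes at $t=0$, and is
bounded by Grunsky's inequality. The Schwarz lemma gives (3).
\medskip

\textit{Proof of Theorem 3.} First we construct nearly extremal inverse
branches. Let $f$ maximize $\re\Lambda$ on $S$, and use the notation of \S1.
Set
$$
q(x)=|Q_f(\gamma(x))\gamma'(x)^2|^{1/2},\qquad
\sigma(\tau)=q(\cos\tau)|\sin\tau| .
$$
Since $Q_f\,dz^2$ has at most a simple pole at infinity, $\sigma$ is
continuous. Also $\int_0^\pi\sigma\,d\tau=L(f)$.

Given $0<\varepsilon<1$, we may choose $\gamma$ so that
$$
\sigma\le L(f)/\pi+\varepsilon .\eqno(8)
$$
Indeed, take an even trigonometric polynomial $\sigma_1$ with
$\sigma<\sigma_1<\sigma+\varepsilon$, and pass to the parameter
$\tau_1=\pi\int_0^\tau\sigma_1\big/\int_0^\pi\sigma_1$. The substitution
$\cos\tau\mapsto\cos\tau_1$ is an analytic diffeomorphism of $[-1,1]$, and the
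new function $\sigma$ satisfies (8).

By reflection, $g(\gamma(\cosh\zeta))$ continues across the line $\xi=0$. On
this line it equals $e^{i\theta(\tau)}$, where
$\kappa(\tau)=|\theta'(\tau)|>0$, and near the line
$$
\log|g|=-\kappa(\tau)\xi+O(\xi^2).\eqno(9)
$$
In particular, $f$ is meromorphic on $\overline U$, with one double pole on the
circle. Let $p$ be the function holomorphic on $\overline U$ with $p(0)$ real
and $\re p(e^{i\theta(\tau)})=\kappa(\tau)$.

Take $h$ as in case (a) or (b) of Lemma 4, and put
$$
\delta=\frac h{1-\varepsilon},\qquad g_n=g\exp(\delta\,p\circ g).
$$
Lemma 4 gives $R_n$ with $R_n-g_n=o(\delta)$ on $Z_h$. Subtracting a constant,
we may assume that $R_n(0)=0$. By (9), on $\partial Z_h$ we have
$\log|g_n|=\varepsilon\delta\kappa(\tau)+O(\delta^2)$. Moreover, $g_n$ has
exactly one zero in $Z_h$. By Rouch\'e's theorem, for large $n$ the function
$R_n$ takes each value $w\in U$ exactly once in $Z_h$.

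This defines an inverse branch $F_n$ in $U$ with $F_n(0)=0$ and
$g_n(F_n(w))=w+o(\delta)$. It follows that
$g(F_n(w))=w-\delta wp(w)+o(\delta)$. The function $f_n=F_n/F_n'(0)$ belongs to
$\Rn$ in case (a) and to $\Pn$ in case (b), and
$$
f_n=f-\delta\,(wf'p-p(0)f)+o(\delta)\eqno(10)
$$
locally uniformly in $U$.

The residue theorem gives
$$
wf'(w)p(w)-p(0)f(w)=\frac1{2\pi}\int_{|t|=1}
\frac{f(w)^2\,(tf'(t))^2}{f(t)^2(f(t)-f(w))}\,p(t)\,|dt| .\eqno(11)
$$
By Schiffer's theorem [3, Ch.~10], $Q_f\,dz^2\le0$ along $\Gamma$. In other
words, the function
$$
H(t)=Q_f(f(t))\,(tf'(t))^2
$$
is nonnegative on the unit circle. Hence
$H(e^{i\theta(\tau)})=\sigma(\tau)^2/\kappa(\tau)^2$. Apply $\Lambda_f'$ to
(11), and use (10), (8), and $|dt|=\kappa\,d\tau$. We obtain
$$
M-\re\Lambda(f_n)=\frac\delta{2\pi}\int_0^{2\pi}\sigma^2d\tau+o(\delta)
\le\frac h{1-\varepsilon}\Bigl(\frac{L(f)}\pi+\varepsilon\Bigr)^2+o(h).
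$$
Since $\varepsilon$ and the extremal function $f$ are arbitrary, both suprema
are at least as large as stated.

For the converse, choose $f_n\in\Pn$ (respectively, $f_n\in\Rn$) with
$\re\Lambda(f_n)$ within $1/n$ of the supremum. By what has been proved,
$\re\Lambda(f_n)\to M$. So every subsequence has a further subsequence
converging to an extremal function $f$, and it suffices to argue along the
latter. If $L(f)=0$, there is nothing to prove.

Otherwise $q$ has finitely many zeros. Take $J$ as in Lemma 3, avoiding these
zeros, with $\int_Jq\,dx$ as close to $L(f)$ as desired. The sets
$I_x\setminus\Omega_n$, $x\in J$, shrink uniformly to the real axis, and
$Q_{f_n}\to Q_f$ uniformly near $\gamma(J)$. Hence Lemma 2 gives
$$
M-\re\Lambda(f_n)\ge\frac{1-o(1)}{2\pi}\,A_n .
$$
It remains to apply (6) (respectively, (5)) and the inequality $L(f)\ge L$.
The theorem is proved.
\medskip

\textit{Proof of Theorem 1.} Write $s_f(w)=wf'(w)/f(w)$. If $f\in\mathscr P_2$,
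the polynomial is $z-cz^2/4$ with $|c|\le1$. Then
$s_f(w)=\frac12+\frac12(1-cw)^{-1/2}$, and (1) holds in all of $U$.

Let $n\ge3$, $f\in\Pn$, and $|w|\le r_0$. By (3), $s_f(w)=e^{x+iy}$, where
$x^2+y^2\le l^2$ and $l=(1-1/n)\pi/2$. Put $b=-\log\cos l$. The function
$-y^{-2}\log\cos y$ increases on $(0,\pi/2)$, and $l\ge\pi/3$. Hence
$$
-\log\re s_f(w)\le|x|+b\Bigl(1-\frac{x^2}{l^2}\Bigr)\le b+\frac{l^2}{4b}
\le b+\frac{\pi^2}{36\log2}<b+0.4 .
$$
On the other hand,
$$
\log n-b=\log\Bigl(n\sin\frac\pi{2n}\Bigr)\ge\log\frac32>0.4 .
$$
This proves the first assertion.

To obtain (2), put $r=r_0$ and apply Theorem 3 to $\Lambda(f)=-s_f(r)$. By
Grunsky's theorem, $M=0$, and $f$ is extremal exactly when $s:=s_f(r)=\pm i$.
Direct differentiation gives
$$
Q_f(z)=-\frac{s\,f(r)}{z\,(z-f(r))^2}.
$$
The differential $Q_f\,dz^2$ has no zeros, and its only pole outside $f(U)$ is
a simple pole at infinity. By Schiffer's theorem, the omitted set of an
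extremal function is an initial arc of the trajectory issuing from this pole.
So every extremal function is a slit map.

By symmetry, it suffices to compute $L(f)$ for $s=i$. The function $H$ extends
by reflection to a rational function with double poles at $r$ and $1/r$. It has
simple zeros at $0$ and $\infty$, and a double zero at the preimage $t_0$ of
the finite end of the slit. Thus
$$
H(t)=-\frac{A\,\overline t_0\,t\,(t-t_0)^2}{(t-r)^2(1-rt)^2},\qquad A>0,
$$
and $H(t)=A|t-t_0|^2/|t-r|^4$ for $|t|=1$. As $t\to r$, we have
$H(t)\sim-sr^2/(t-r)^2$. Comparing arguments and moduli gives
$$
\frac{t_0-r}{1-rt_0}=i,\qquad A=\frac{r(1-r^2)^2}{|t_0-r|^2}=r(1+r^2).
$$
Consequently $t_0=e^{2i\phi_0}$, where
$$
\cos\phi_0=\frac{1+r}{\sqrt{2(1+r^2)}},\qquad
\sin\phi_0=\frac{1-r}{\sqrt{2(1+r^2)}} .
$$
The circle covers the slit twice, so
$$
L(f)=\frac12\int_{|t|=1}\sqrt H\,|dt|
=2\sqrt A\int_{\phi_0}^{\phi_0+\pi}
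\frac{\sin\phi\cos\phi_0-\cos\phi\sin\phi_0}{|e^{2i\phi}-r|^2}\,d\phi .
$$
Write the denominator as $(1+r)^2-4r\cos^2\phi$ in the first term and as
$(1-r)^2+4r\sin^2\phi$ in the second. Since $2r/(1+r^2)=\alpha^2$, integration
gives
$$
L=L(f)=\sqrt2\,(\artanh\alpha+\arctan\alpha).\eqno(12)
$$

Consider either of the classes $\Pn$, $\Rn$. For $0<t<1$, let $d_n(t)$ be the
infimum of $\re s_f(t)$ over the class. By rotation invariance and the minimum
principle, $d_n(t)$ is also the infimum of $\re s_f(w)$ over the class and over
$|w|\le t$. Theorem 3 gives the asymptotics of $e_n=d_n(r_0)$. In particular,
$e_n\to0$ and $ne_n\to\infty$.

For an extremal $f$, the inequality
$|\arg s_f(t)|\le\log((1+t)/(1-t))$ becomes an equality at $t=r_0$. The
derivatives of its two sides therefore agree at that point, whence
$$
\frac d{dt}\re s_f(t)\Big|_{t=r_0}=-\frac2{1-r_0^2}.
$$
Fix $x>0$. By the compactness of $S$, every sequence $f_n\in S$ with
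$\re s_{f_n}(r_0)\to0$ satisfies
$$
\re s_{f_n}(r_0+xe_n)=\re s_{f_n}(r_0)-\Bigl(\frac{2x}{1-r_0^2}+o(1)\Bigr)e_n .
$$
Apply this first to functions that realize $d_n(r_0)$ up to $o(e_n)$, and then
to functions that realize $d_n(r_0+xe_n)$ up to $o(e_n)$. We get
$$
d_n(r_0+xe_n)=\Bigl(1-\frac{2x}{1-r_0^2}+o(1)\Bigr)e_n .
$$
Since $1/n=o(e_n)$, the best radius in (1) is
$r_0+\bigl(\frac12(1-r_0^2)+o(1)\bigr)e_n$. By (12), $(1-r_0^2)L^2/4=c_0$, and
(2) follows. The theorem is proved.
\medskip

\textbf{Remark.} The radius $r_0$ remains sharp for polynomials with no
critical values in $U$. To see this, we use the Runge--Hilbert construction of
Jatar and Ng [8], which they trace to the GPT-6 Astra counterexample to Smale's
conjecture. Let $r_0<r<1$. Dilating an extremal function, we obtain $f\in S$,
univalent near $\overline U$, with $\re s_f(r)<0$. By Hilbert's lemniscate
theorem, there is a polynomial $T$ such that $C=\{|T|=1\}$ is an analytic
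Jordan curve closely surrounding $f(\overline U)$. All zeros of $T$ and $T'$
lie inside $C$. Choose a polynomial $p$, $p(0)=0$, close to $f^{-1}$ in a
neighborhood of the closed interior of $C$. Then $p'\ne0$ there, and $|p|>1$ on
$C$.

The critical points of $P_j=p+zT^j$ satisfy $p'+T^{j-1}(T+jzT')=0$. As
$j\to\infty$, they tend to $C$, and $T^j=O(1/j)$ at them. Thus all critical
values of $P_j$ lie outside $U$ for large $j$. Since $P_j\to p$ inside $C$, the
inverse branch of $P_j$ fixing the origin can be made as close to $f$ as we
please. It then violates (1) at $w=r$.

\begin{center}{\bf\Large References}\end{center}

\begin{enumerate}
\item T. Sheil-Small, {\it Complex Polynomials}, Cambridge Univ. Press,
Cambridge (2002).
\item V.N. Dubinin, ``On the lemniscate components containing no critical
points of a polynomial except for its zeros'', arXiv:1204.1404 (2012).
\item P.L. Duren, {\it Univalent Functions}, Springer, New York (1983).
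\item L. de Branges, ``A proof of the Bieberbach conjecture'', {\it Acta Math.}
{\bf 154}, 137--152 (1985).
\item A.F. Beardon, D. Minda, and T.W. Ng, ``Smale's mean value conjecture and
the hyperbolic metric'', {\it Math. Ann.} {\bf 322}, 623--632 (2002).
\item E. Crane, ``A bound for Smale's mean value conjecture for complex
polynomials'', {\it Bull. London Math. Soc.} {\bf 39}, 781--791 (2007).
\item A. Jatar and T.W. Ng, ``Smale's mean value conjecture and its dual
conjecture for complex polynomials'', arXiv:2608.27047 (2026).
\item A. Jatar and T.W. Ng, ``Smale's mean value constant and admissible
univalent Blaschke pairs'', arXiv:2610.21472 (2026).
\item K. Strebel, ``On the dilatation of extremal quasiconformal mappings of
polygons'', {\it Comment. Math. Helv.} {\bf 74}, 143--149 (1999).
\item O. Lehto, {\it Univalent Functions and Teichm\"uller Spaces}, Springer,
New York (1987).
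\item J.B. Garnett and D.E. Marshall, {\it Harmonic Measure}, Cambridge Univ.
Press, Cambridge (2005).
\item K. Strebel, ``The elementary cases in Teichm\"uller's mapping theorem'',
{\it Ann. Acad. Sci. Fenn. Ser. A I Math.} {\bf 15}, 319--328 (1990).
\item K. Strebel, {\it Quadratic Differentials}, Springer, Berlin (1984).
\end{enumerate}

\end{document}
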